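# Universality and optimal independence testing for high-dimensional sample spectral coherence matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint fluctuations, over all frequency bands, of the linear spectral statistics of the sample coherence matrices of $M$ independent stationary time series. The series may be non-Gaussian and nonlinear, with different unknown spectra. We centre the statistics by their mean under phase randomization, which removes the bias that confined the earlier Gaussian theory to $M\ll N^{4/5}$. For the quadratic statistic, the dimension may exceed the sample size $N$. For Gaussian data we compute the power of the resulting test, prove that it is minimax with the exact constant, and prove a central limit theorem under general alternatives.

## 1. Problem and results

We observe $y_{m,t}$ for $m\le M$ and $t\le N$. The hypothesis $H_0$ is that the stationary series $y_1,\dots,y_M$ are independent. Let $J_1,\dots,J_K$ be disjoint intervals of $\mathbb Z/N\mathbb Z$, called bands, each with $B$ elements. Throughout, $M,B,K\to\infty$ and $KB\asymp N$. Put

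$$\xi_{mk}=\Big(N^{-1/2}\sum_{t=1}^Ny_{m,t}e^{-2\pi ijt/N}\Big)_{j\in J_k}\in\mathbb C^B,\qquad u_{mk}=\xi_{mk}/|\xi_{mk}|,$$

where $u_{mk}$ is a fixed unit vector if $\xi_{mk}=0$. The smoothed periodogram, the sample coherence matrix and its linear spectral statistic are

$$\hat S_k=(B^{-1}\xi_{m'k}^*\xi_{mk})_{m,m'},\qquad \hat C_k=(u_{m'k}^*u_{mk})_{m,m'},\qquad L_k=\operatorname{Tr}f(\hat C_k).$$

### Previous results

The strongest results I know for this problem are those of Loubaton, Rosuel and Vallet [1], building on [2]. They assume complex Gaussian series with $C^4$ spectra, $M\asymp N^\alpha$ with $\alpha>1/2$, and $\lim M/B\in(0,1)$. They prove:

- a central limit theorem (CLT) for one $L_k$ when $\alpha<4/5$;
- CLTs for the sum and the sum of squares over a vanishing fraction of the bands when $\alpha<7/9$;
- consistency against instantaneous mixtures whose coherence matrix satisfies $\|C-I\|_F^2\gg\sqrt B+B^2/N$.

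They conjecture a Gumbel law for the maximum over bands. They leave open the non-Gaussian case, larger $\alpha$, the full frequency grid, the regime $M/N\not\to0$, and limit theorems under alternatives.

For non-Gaussian linear processes, Deitmar [3] proved the Marchenko–Pastur law for $\hat S_k$, without fluctuations. The tests in [4,5] allow $M\asymp N$ but require a common temporal covariance. For a single matrix built from i.i.d. vectors, there are CLTs [6,7,8] and local laws [9]. For i.i.d. observations, the optimality of Frobenius-type tests is studied in [10,11,12].

### Assumptions and centring

**Assumption A.** Each $y_m$ is centred and strictly stationary, and is real or complex. Its law may depend on $N$. The following hold uniformly in $m$ and $N$.

1. For each $r\ge2$, $\sum_{t_2,\dots,t_r}|\operatorname{cum}(y^\#_{m,0},y^\#_{m,t_2},\dots,y^\#_{m,t_r})|\le C_r$, where each $y^\#$ is $y$ or $\bar y$. For $r=2$ this also holds with the weight $1+|t_2|$.
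2. The spectral density satisfies $s_m\ge s_0>0$.
3. Either $Ey_{m,s}y_{m,t}\equiv0$ (the proper complex case), or all bands lie in $(0,N/2)$, as is natural for real data.

This is Brillinger's classical weak-dependence setting [13]. It requires no linear structure and allows spectra that are only $C^1$.

The mean $EL_k$ depends on the unknown spectra. Expanding it in powers of $B/N$, as in [1], requires more and more terms as $\alpha\to1$. We use surrogate data [14] instead.

Let $\Theta_1,\dots,\Theta_M$ be independent random diagonal unitary $B\times B$ matrices, independent of the data, with $E\,\Theta_m(j,j)\overline{\Theta_m(j',j')}=0$ for $j\ne j'$. Uniform random phases have this property, and so do uniform circular time shifts of each series. Let $L_k^\star$ be $L_k$ computed from the vectors $\Theta_mu_{mk}$, and set

$$\hat\mu_k=E[L_k^\star\mid\text{data}].$$

This centring has no tuning parameter and can be evaluated by simulation.

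### Main results

With $c=M/B$, define

$$\hat f_\ell=\frac1{2\pi}\int_0^{2\pi}f(1+c+2\sqrt c\cos t)\cos(\ell t)\,dt,\qquad\sigma_N^2=\sum_{\ell\ge2}\ell\hat f_\ell^2 .$$

**Theorem 1 (universality over all bands).** Assume $H_0$, Assumption A, $c\to c_\infty\in(0,\infty)$, and $B\ge N^\epsilon$ for some $\epsilon>0$. Let $f\in C_c^\infty(\mathbb R)$ be real and not affine on $[(1-\sqrt{c_\infty})^2,(1+\sqrt{c_\infty})^2]$. Put $Z_k=(L_k-\hat\mu_k)/\sigma_N$.

(i) Any fixed number of distinct $Z_k$ converge jointly to independent $N(0,1)$ variables.

(ii) For every real $t$,
$$P\big(\max_kZ_k^2\le2\log K-\log\log K-\log\pi+2t\big)\to e^{-e^{-t}}.$$

(iii) If $K=o(B)$, then $K^{-1/2}\sum_kZ_k\Rightarrow N(0,1)$ and $(2K)^{-1/2}\sum_k(Z_k^2-1)\Rightarrow N(0,1)$.

(iv) With probability tending to one, all eigenvalues of all the $\hat C_k$ lie in any given neighbourhood of the support of the Marchenko–Pastur law with parameter $c_\infty$.

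Parts (i)–(iii) remain true if $\hat\mu_k$ is replaced by $EL_k$, or by the value of $EL_k$ for Gaussian series with the same covariances.

Thus (i) and (ii) hold for every $\alpha\in(0,1)$, and (iii) holds whenever $\sqrt N\ll M\ll N$. Part (ii) proves the Gumbel law conjectured in [1]. By (iv), functions smooth only near the support, such as $\log$ when $c_\infty<1$, are covered after multiplication by a cutoff.

For $f(x)=(x-1)^2$, the test function used in the experiments of [1], the centring is explicit:

$$T=\sum_k(L_k-\hat\mu_k)=\sum_k\sum_{m\ne m'}\Big(|u_{m'k}^*u_{mk}|^2-\sum_j|u_{mk}(j)|^2|u_{m'k}(j)|^2\Big).$$

Put $Z=BT/(M\sqrt{2K})$. For this statistic, $M$ and $B$ need not be comparable.

**Theorem 2 (dimension beyond the sample size).** Assume $H_0$, Assumption A, $K=o(B)$ and $M=o(N\sqrt K)$. Then $Z\Rightarrow N(0,1)$.

This includes $M\asymp N$. With a suitable $B$, it includes every $M=o(N^{5/4})$.

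To study power, let $\mathcal G$ be the class of stationary proper complex Gaussian processes whose components satisfy Assumption A and whose spectral density matrix satisfies $\|S(\nu)\|\le C_0$. The constants are fixed, with $C_0>1$, and they admit unit white-noise components. Let $C(\nu)$ and $\bar C_k$ be the correlation matrices of $S(\nu)$ and $E\hat S_k$. Define

$$\theta_N=\frac{B\sqrt K}{\sqrt2M}\cdot\frac1K\sum_k\|\bar C_k-I\|_F^2,\qquad e_N=\frac{B\sqrt K}{\sqrt2M}\int_0^1\|C(\nu)-I\|_F^2\,d\nu .$$

Here $e_N$ measures the total coherence, and $\theta_N$ the coherence visible at the chosen frequency resolution. Let $\Phi$ be the normal distribution function and $z_a=\Phi^{-1}(1-a)$.

**Theorem 3 (power and exact optimality).** Assume $K=o(B)$ and $M=o(N\sqrt K)$.

(a) Along any sequence in $\mathcal G$ there is a coupling with $Z=Z^0+\theta_N+o_P(1+e_N)$ and $Z^0\Rightarrow N(0,1)$.

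(b) Assume also $K\log N=o(B)$. Fix $a\in(0,1)$, $\theta>0$ and $D>1$. Let $\mathcal A_N$ be the set of models in $\mathcal G$ with $\theta_N\ge\theta$ and $e_N\le D\theta_N$. The minimum power of the test $\{Z>z_a\}$ over $\mathcal A_N$ tends to $\Phi(\theta-z_a)$. Every sequence of tests of asymptotic level $a$ has minimum power at most $\Phi(\theta-z_a)+o(1)$ over $\mathcal A_N$.

When $M\asymp B$, the detection boundary for the squared Frobenius distance therefore has order $\sqrt{B/N}$, which tends to zero. The sufficient separation in [1] tends to infinity.

**Theorem 4 (general alternatives).** Let $y\in\mathcal G$, and suppose its autocovariance matrices satisfy $\sum_h(1+|h|)\|R(h)\|\le C$. Assume $M\asymp B\ge N^\epsilon$, and let $f\in C_c^\infty(\mathbb R)$ be real. Pick $\nu_k\in J_k/N$. Let $\varsigma_k^2$ be the variance of $\operatorname{Tr}f$ for the uncentred sample correlation matrix of $B$ independent $N_{\mathbb C}(0,C(\nu_k))$ vectors. Then

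$$\frac{L_k-EL_k}{\varsigma_k}\Rightarrow N(0,1),\qquad\frac{\sum_k(L_k-EL_k)}{(\sum_k\varsigma_k^2)^{1/2}}\Rightarrow N(0,1),$$

provided that $\varsigma_k^2$, respectively $K^{-1}\sum_k\varsigma_k^2$, is bounded away from zero.

Theorems 3 and 4 are proved only for Gaussian data, and Theorem 4 is centred at the exact mean. Heavy tails and long memory are not covered.

**Notation.** Put
$$\delta=B^{-1/2}+K^{-1},\qquad \operatorname{tr}=B^{-1}\operatorname{Tr},\qquad X^\circ=X-EX.$$
We write $\operatorname{dg}$ for the diagonal part of a matrix, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{S_p}$ for Schatten norms. Covariances of complex scalars are bilinear. The notation $X=O_*(h)$ means $\|X\|_{L^p}\le C_ph$ for every finite $p$, uniformly in all indices. By Burkholder's inequality, a sum of $M$ martingale differences that are $O_*(h)$ is $O_*(\sqrt Mh)$.

We use the martingale CLT in its Lyapunov form: a martingale converges in law to $N(0,s)$ if its predictable variation tends to $s$ in probability and the sum of the fourth moments of its increments tends to zero.

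## 2. Quadratic forms in one series

Fix $m$ and omit it. Write $\xi_k=F_ky$. The rows of all the $F_k$ together are orthonormal, and each column of $F_k$ has squared norm $B/N$. Put

$$\bar s_k=E|\xi_k|^2/B\in[s_0,C],\quad x_k=\xi_k/\sqrt{\bar s_k},\quad\Sigma_k=Ex_kx_k^*,\quad\Lambda_k=\operatorname{dg}\Sigma_k .$$

Thus $\operatorname{tr}\Sigma_k=\operatorname{tr}\Lambda_k=1$.

**Lemma 1.** For deterministic matrices $A_k,A,A'$:

(a) $\sum_k(x_k^*A_kx_k)^\circ=O_*\big((\sum_k\|A_k\|_F^2)^{1/2}\big)$.

(b) $\|\Sigma_k-I\|+\|\Sigma_k-\Lambda_k\|_{S_1}\le C/K$.

(c) We have
$$\operatorname{Cov}(x_k^*Ax_k,x_l^*A'x_l)=1_{k=l}\operatorname{Tr}AA'+\kappa_{kl}(A,A')+O\big((1_{k=l}K^{-1}+K^{-2})\|A\|_F\|A'\|_F\big),$$
where
$$\kappa_{kl}(A,A')=\frac1{\bar s_k\bar s_l}\sum_{t_1,\dots,t_4}\operatorname{cum}(\bar y_{t_1},y_{t_2},\bar y_{t_3},y_{t_4})(F_k^*AF_k)_{t_1t_2}(F_l^*A'F_l)_{t_3t_4}.$$
Moreover, $|\kappa_{kl}(A,A')|$ is at most $CB/K$ times a weighted average of products $|v_1^*Av_2|\,|v_3^*A'v_4|$. The weights and the unit vectors $v_i$ do not depend on $A$ or $A'$.

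*Proof.* (a) We may assume that the $A_k$ are Hermitian. The uncentred sum is $y^*\tilde Ay$, with $\|\tilde A\|_F^2\le C\sum_k\|A_k\|_F^2$.

By the product formula for cumulants [13], its $r$th cumulant, for $r\ge2$, is a sum over the partitions of the $2r$ factors $y^\#$ that connect the $r$ copies of $\tilde A$. Singleton blocks contribute zero. So in every contributing partition, each block meets at least two copies of $\tilde A$.

Fix such a partition and fix the time differences within each block. One free index per block remains. Each copy of $\tilde A$ is then a function of one or two free indices, with $\ell^2$ norm at most $\|\tilde A\|_F$. Each free index occurs in at least two of these functions. Sum out the indices one at a time, using
$$\sum_t\prod_{i=1}^n|a_i(t)|\le\prod_{i=1}^n\|a_i\|_{\ell^2}\qquad(n\ge2).$$
The result is at most $\|\tilde A\|_F^r$. The sum over the time differences is bounded by Assumption A. Hence the $r$th cumulant is $O(\|\tilde A\|_F^r)$, which gives (a).

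(b) Compare the Toeplitz matrix $Eyy^*$ with the circulant matrix $\sum_hE(y_h\bar y_0)\Pi^h$, where $\Pi$ is the cyclic shift. The absolute values of the entries of their difference sum to at most $\sum_h|h|\,|Ey_h\bar y_0|\le C$. The Fourier basis diagonalizes the circulant. Hence
$$\big\|E\xi_k\xi_l^*-1_{k=l}\operatorname{diag}(s(j/N))_{j\in J_k}\big\|_{S_1}\le CB/N.$$
Since $s$ is Lipschitz, (b) follows. The same argument gives $\|E\xi_k\xi_l^T\|_{S_1}\le CB/N$. Indeed, the circulant part then couples only indices with $j+j'\equiv0$, and it vanishes by item 3 of Assumption A.

(c) Put $\Sigma_{kl}=Ex_kx_l^*$ and $\tilde\Sigma_{kl}=Ex_kx_l^T$. The covariance equals
$$\operatorname{Tr}(A\Sigma_{kl}A'\Sigma_{kl}^*)+\operatorname{Tr}(A\tilde\Sigma_{kl}A'^T\tilde\Sigma_{kl}^*)+\kappa_{kl}(A,A').$$
The bounds just proved give the formula. For the last assertion, each entry of $F_k^*AF_k$ has the form $(B/N)v_1^*Av_2$, and the absolute values of the cumulants sum to at most $CN$. ∎

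**Lemma 2.** Fix a band and omit its index. For a deterministic $A$, put $\mu=\operatorname{tr}A\Sigma$, $q=x^*(A-\mu)x/B$ and $\rho=|x|^2/B-1$. Then

$$u^*Au-\mu=q+O_*(B^{-3/2}\|A\|_F)=q-\rho q+O_*(B^{-2}\|A\|_F).\tag{1}$$

The variable $X=u^*Au-\operatorname{tr}A\Lambda$ satisfies

$$X=O_*(\|A\|_F/B),\tag{2}$$
$$|EX|\le C(\|A\|/N+\|A\|_F/B^2)\le C\delta\|A\|/B,\tag{3}$$
$$EX^2=B^{-1}\big(\operatorname{tr}A^2-(\operatorname{tr}A)^2\big)+O(\delta\|A\|^2/B).\tag{4}$$

*Proof.* By Lemma 1, $q=O_*(\|A\|_F/B)$ and $\rho=O_*(B^{-1/2})$. The variable $X_0=u^*Au-\mu$ satisfies $X_0=q-\rho X_0$, also when $x=0$. Therefore
$$X_0=q-\rho q+\rho^2q-\rho^3q+\rho^4X_0.$$
Since $|X_0|\le C\|A\|$, this proves (1).

Lemma 1(b) gives $|X-X_0|\le C\|A\|/N$, and (2) follows. It also gives $|\mu-\operatorname{tr}A|\le C\|A\|/K$. Lemma 1(c) now yields $E\rho q=O(\|A\|/N)$ and
$$Eq^2=B^{-1}\big(\operatorname{tr}A^2-(\operatorname{tr}A)^2\big)+O(\|A\|^2/N).$$
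Together with $Eq=0$, these prove (3) and (4). ∎

Call independent random unit vectors $u_1,\dots,u_M\in\mathbb C^B$ **admissible with profiles $\Lambda_m$** if they satisfy (2)–(4), where each $\Lambda_m$ is nonnegative and diagonal, $\operatorname{tr}\Lambda_m=1$ and $\|\Lambda_m-I\|\le C\delta$.

Multiplying each $u_m$ by a fixed diagonal unitary matrix preserves admissibility, with the same profiles and constants. This invariance is the reason the surrogate centring works.

## 3. Resolvent estimates

In Sections 3–5, $c=M/B\to c_\infty\in(0,\infty)$. In this section the $u_m$ are admissible. Put
$$G(z)=\Big(\sum_mu_mu_m^*-z\Big)^{-1},$$
and let $G_m$ be the same resolvent with $u_m$ omitted.

The arguments $z,w$ lie in a bounded subset of $\mathbb C\setminus\mathbb R$, and $\eta$ is their smaller distance to the real axis. In estimates that involve $z$ or $w$, the constant in $O_*$ may include a power of $1/\eta$ depending on $p$.

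The values at $z$ of Stieltjes transforms of probability measures on $[0,\infty)$ form a convex set. On this set, $|\zeta|\le1/\eta$, $\operatorname{Im}(z\zeta)/\operatorname{Im}z\ge0$, and hence $|1+\zeta|\ge\eta/|z|$. All our Taylor expansions of $\log(1+\zeta)$ and $(1+\zeta)^{-1}$ take place within this set.

Let $g(z)$ be the Marchenko–Pastur Stieltjes transform satisfying $1/g=-z+c/(1+g)$, and put $b=g/(1+g)$. Taking imaginary parts, and rearranging, give

$$1-c|b|^2=\frac{|\operatorname{Im}z|\,|g|^2}{|\operatorname{Im}g|}\ge\frac{\eta^2}C,\qquad z=1+c-\frac1b-cb.\tag{5}$$

**Lemma 3.** For deterministic unit vectors $v,v'$, we have $v^*(G-g)v'=O_*(\delta)$. The same holds for $G_m$. In particular $\operatorname{tr}G-g=O_*(\delta)$.

*Proof.* We may assume $\operatorname{Im}z>0$. By (2),
$$v^*(G_m-G)v'=\frac{v^*G_mu_mu_m^*G_mv'}{1+u_m^*G_mu_m}=O_*(1/B).$$
Burkholder's inequality gives $(v^*Gv')^\circ=O_*(B^{-1/2})$. With $g_1=E\operatorname{tr}G$, it follows from (2) that $u_m^*G_mu_m=g_1+O_*(\delta)$.

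Take expectations in
$$I+zG=\sum_m\frac{u_mu_m^*G_m}{1+u_m^*G_mu_m}.$$
Applying (2) and (3) to the rank-one matrix $G_mv'v^*$ gives
$$\big\|I-\big(-z+c/(1+g_1)\big)EG\big\|=O_*(\delta).$$
The scalar in parentheses has modulus at least $\eta$. It therefore suffices to show $g_1-g=O_*(\delta)$. Taking the normalized trace gives
$$O_*(\delta)=zg_1^2+(z+1-c)g_1+1=(g_1-g)(zg_1-1/g).$$
The last factor has imaginary part at least $\eta$. ∎

**Lemma 4.** Let $G_m'$ be defined like $G_m$, with $u_{m+1},\dots,u_M$ replaced by independent copies. Put $\tau=(m-1)/B$. Then
$$\operatorname{tr}G_m(z)G_m'(w)=\frac{g(z)g(w)}{1-\tau b(z)b(w)}+O_*(\delta).$$

*Proof.* Call the left side $t$. The resolvent identity gives
$$\operatorname{tr}G_m'(w)+zt=B^{-1}\sum_{i\ne m}u_i^*G_m(z)G_m'(w)u_i .$$
Remove $u_i$ from each resolvent containing it, using the Sherman–Morrison formula. This changes normalized traces by $O_*(1/B)$. By (2) and Lemma 3, up to $O_*(\delta)$ the $i$th summand equals $t/(1+g(z))$ if $i>m$, and $t/[(1+g(z))(1+g(w))]$ if $i<m$. The equation for $g$ then gives
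$$g(w)=\frac t{g(z)}\big(1-\tau b(z)b(w)\big)+O_*(\delta).$$
Since $\tau\le c$, (5) allows us to divide. ∎

### Test functions

Choose an almost analytic extension $\tilde f\in C_c^\infty(\mathbb C)$ with $\tilde f(\bar z)=\overline{\tilde f(z)}$ and with $\bar\partial\tilde f$ vanishing to infinite order on $\mathbb R$. Put $\omega(dz)=\pi^{-1}\partial\bar\partial\tilde f(z)\,d^2z$. Integrating the Helffer–Sjöstrand formula by parts gives
$$f(\lambda)=\int\log(\lambda-z)\,\omega(dz).$$
Constants integrate to zero over each half-plane. Every power of $1/\eta$ is integrable against $|\omega|$, so our $O_*$ estimates may be integrated.

The statistic $L$ equals $\operatorname{Tr}f(\sum_mu_mu_m^*)+(M-B)f(0)$. The rank-one determinant formula therefore gives

$$L=L^{(m)}+\int\log(1+u_m^*G_mu_m)\,\omega(dz),\tag{6}$$

where $L^{(m)}$ does not depend on $u_m$.

Put $\zeta=-\sqrt c\,b(z)$ and $\lambda=1+c+2\sqrt c\cos t$. By (5), $|\zeta|<1$ and
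$$\lambda-z=-\frac{\sqrt c}\zeta(1-\zeta e^{it})(1-\zeta e^{-it}).$$
Expanding the logarithm and comparing Fourier coefficients yields

$$\int(-\sqrt c\,b(z))^\ell\,\omega(dz)=-\ell\hat f_\ell\qquad(\ell\ge1).\tag{7}$$

## 4. Centring and martingale approximation

**Proposition 5.** Let $f\in C_c^\infty(\mathbb R)$.

(a) For two admissible systems with the same profiles, the values of $EL$ differ by $O(\delta)$.

(b) Under $H_0$ and Assumption A, $\hat\mu_k=EL_k+O_*(\delta)$.

*Proof.* (a) Exchange the vectors one at a time. Condition on all vectors but the $m$th, and expand the logarithm in (6) to second order about $\mu=\operatorname{tr}G_m\Lambda_m$. By (2)–(4), its conditional expectation is
$$\log(1+\mu)-\frac{\operatorname{tr}G_m^2-(\operatorname{tr}G_m)^2}{2B(1+\mu)^2}+O_*(\delta/B).$$
The two main terms are the same for both choices of the $m$th vector. Summing over $m$ proves (a).

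(b) Omit $k$. Applying (a) conditionally on the matrices $\Theta_m$ gives $E\hat\mu=EL+O(\delta)$.

To bound the fluctuation of $\hat\mu$, apply (6) to the surrogate vectors. Denote their resolvents by $G_m^\star$, and put $\mu=\operatorname{tr}G_m^\star\Lambda_m$. The integrand is
$$\log(1+\mu)+\frac{u_m^*\Theta_m^*(G_m^\star-\mu)\Theta_mu_m}{1+\mu}+O_*(1/B).$$
The first term does not depend on $y_m$. Averaging the second over $\Theta_m$ replaces $\Theta_m^*(G_m^\star-\mu)\Theta_m$ by $A=\operatorname{dg}(G_m^\star-\mu)$.

We have $\operatorname{tr}A\Lambda_m=0$. Lemma 3, applied conditionally on the phases, gives $\|A\|_F=O_*(\sqrt B\,\delta)$. By (2), the averaged second term is $O_*(\delta/\sqrt B)$. So is the remainder. Thus the martingale differences of $\hat\mu$ with respect to $y_1,\dots,y_M$ are $O_*(\delta/\sqrt B)$, and $\hat\mu-E\hat\mu=O_*(\delta)$. ∎

We now use the martingale decomposition of Bai and Silverstein [15], simultaneously in all bands. Let $E_m$ denote conditional expectation given $y_1,\dots,y_m$. Put
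$$v_m=\frac1M\sum_{\ell\ge2}\ell^2\hat f_\ell^2\Big(\frac{m-1}M\Big)^{\ell-1},\qquad r_n=\sum_{m\le n}v_m .$$
Then $0\le v_m\le C/B$ and $r_M=\sigma_N^2+O(1/B)$.

**Proposition 6.** Assume $H_0$ and Assumption A, and let $f\in C_c^\infty(\mathbb R)$ be real. There are martingale differences $d_m\in\mathbb R^K$ such that $Y=\sum_md_m$ satisfies $L_k-EL_k=Y_k+O_*(\delta)$. They have the following properties.

(a) $E_{m-1}|\langle h,d_m\rangle|^p\le C_p(|h|^2/B)^{p/2}$ for every vector $h$ determined by $y_1,\dots,y_{m-1}$.

(b) The matrix $V_m=E_{m-1}d_md_m^T$ satisfies
$$(V_m)_{kk}=v_m+O_*(\delta/B),\qquad(V_m)_{kl}=O_*\big(\delta/(BK)\big)\quad(k\ne l).$$

(c) If $\sigma_N=0$, then $Y_k=O_*(\sqrt\delta)$.

*Proof.* Put $\mu_{mk}=\operatorname{tr}G_{mk}\Sigma_{mk}$ and
$$A_{mk}=E_{m-1}\int\frac{G_{mk}-\mu_{mk}}{1+\mu_{mk}}\,\omega(dz),\qquad d_{mk}=B^{-1}x_{mk}^*A_{mk}x_{mk}.$$
The matrix $A_{mk}$ is Hermitian, $\|A_{mk}\|\le C$, and $\operatorname{tr}A_{mk}\Sigma_{mk}=0$. Hence $d_m$ is a martingale difference, and (a) follows from Lemma 1(a).

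Expanding (6) about $\mu_{mk}$ and using (1) gives
$$(E_m-E_{m-1})L_k=d_{mk}+O_*(1/B).$$
The errors are themselves martingale differences, so their sum is $O_*(B^{-1/2})$.

A product of two conditional expectations can be written using the independent copies of Lemma 4. Lemmas 3 and 4 and formula (7) then give

$$\operatorname{tr}A_{mk}^2=\iint\frac{\tau b(z)^2b(w)^2}{1-\tau b(z)b(w)}\,\omega(dz)\omega(dw)+O_*(\delta)=Bv_m+O_*(\delta).\tag{8}$$

With Lemma 1(c), this proves the diagonal estimate in (b).

Lemma 3 also shows that $v^*A_{mk}v'=O_*(\delta)$ for deterministic unit vectors $v,v'$. Consequently
$$\kappa_{kl}(A_{mk},A_{ml})=O_*(\delta^2B/K).$$
This is the step at which the fourth cumulants drop out of the joint law. For $k\ne l$, Lemma 1(c) now gives $B^2(V_m)_{kl}=O_*(\delta^2B/K+B/K^2)$, which completes (b).

If $\sigma_N=0$, then (8) and Lemma 1(a) give $d_{mk}=O_*(\sqrt{\delta/B})$. This proves (c). ∎

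## 5. Proof of Theorem 1

Since $f$ is not affine on the limiting interval, $\sigma_N$ tends to a positive limit. By Propositions 5 and 6, for each of the three centrings in the theorem,

$$\sigma_NZ_k=Y_k+O_*(\delta).\tag{9}$$

Also $\delta\le2K^{-\epsilon/2}$, because $B\ge K^\epsilon$.

**Parts (i) and (ii).** Let $\gamma_m\sim N(0,v_mI_K)$ be independent of each other and of the data. For a smooth function $\Psi$ on $\mathbb R^K$, let $[\Psi]$ be the supremum of the sum of the absolute values of its second and third partial derivatives.

Taylor expand $\Psi$ about $\sum_{i<m}d_i+\sum_{i>m}\gamma_i$, once with increment $d_m$ and once with increment $\gamma_m$. The first-order terms have mean zero. Summing over $m$ gives
$$\Big|E\Psi(Y)-E\Psi\Big(\sum_m\gamma_m\Big)\Big|\le[\Psi]\sum_mE\Big(\max_{k,l}|(V_m-v_mI)_{kl}|+|d_m|_\infty^3+|\gamma_m|_\infty^3\Big).$$
Proposition 6 controls all moments, so the maxima cost an arbitrarily small power of $K$. The right side is therefore at most $CK^{-\epsilon/4}[\Psi]$. Taking $\Psi$ to depend on finitely many coordinates proves (i).

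For (ii), use the smooth maximum of [16]:
$$F(x)=\lambda^{-1}\log\sum_k(e^{\lambda x_k}+e^{-\lambda x_k}),\qquad\lambda=\log^2K.$$
It is within $2/\log K$ of $|x|_\infty$. For $n\le3$, the absolute values of its partial derivatives of order $n$ sum to at most $C\lambda^{n-1}$. If $\phi$ is a fixed smooth step function, then $\Psi=\phi((F-t)\log K)$ satisfies $[\Psi]\le C\log^5K$, uniformly in $t$.

Hence $|Y|_\infty$ and $|\sum_m\gamma_m|_\infty$ have the same distribution function up to an error $o(1)$ and a shift $O(1/\log K)$. Such shifts, and the errors in (9), are negligible on the Gumbel scale $(\log K)^{-1/2}$. So (ii) follows from the classical limit for independent normal variables.

**Part (iii).** Here $\sqrt K\delta\to0$, and Proposition 6(b) gives

$$\|V_m-v_mI\|\le\|V_m-v_mI\|_F=O_*(\sqrt K\delta/B).\tag{10}$$

The martingale $K^{-1/2}\sum_m\sum_kd_{mk}$ has predictable variation $\sigma_N^2+o_P(1)$, and its increments are $O_*(B^{-1/2})$. The martingale CLT and (9) give the first limit.

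For the second, put $Y^{(n)}=\sum_{m\le n}d_m$. Then

$$|Y^{(n)}|^2-Kr_n=2\sum_{m\le n}\langle Y^{(m-1)},d_m\rangle+\sum_k\sum_{m\le n}(d_{mk}^2-v_m).\tag{11}$$

For each $k$, the inner sum in the last term is $O_*(\delta)$. To see this, apply Burkholder's inequality to $d_{mk}^2-(V_m)_{kk}$ and then use Proposition 6(b). The last term of (11) is therefore $O_*(K\delta)$, and $K\delta=o(\sqrt K)$.

By Proposition 6(a), $\langle Y^{(m-1)},d_m\rangle=O_*(\sqrt{K/B})$. It follows from (11) that $|Y^{(n)}|^2=Kr_n+O_*(\sqrt K)$. By (10), the martingale $2K^{-1/2}\sum_m\langle Y^{(m-1)},d_m\rangle$ thus has predictable variation
$$4\sum_mv_mr_{m-1}+o_P(1)=2\sigma_N^4+o_P(1).$$
Its increments are $O_*(B^{-1/2})$. Hence
$$\frac{|Y|^2-K\sigma_N^2}{\sqrt{2K}\,\sigma_N^2}\Rightarrow N(0,1).$$
Finally, (9) gives $\sigma_N^2\sum_kZ_k^2=|Y|^2+O_*(K\delta)$, which completes the proof of (iii).

**Part (iv).** We follow the idea of Haagerup and Thorbjørnsen [17]. Take $f$ with $0\le f\le1$, supported in the given neighbourhood and equal to $1$ near the support. Then $M-L_k$ is at least the number of outliers of $\hat C_k$, and $\sigma_N=0$ for large $N$.

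Compare with the system obtained by normalizing the vectors $\Lambda_{mk}^{1/2}\gamma_m$, where the $\gamma_m\in\mathbb C^B$ are independent standard complex Gaussian vectors. The proof of Lemma 2 shows that this system is admissible with the same profiles.

Outside an event of probability $e^{-B/C}$, its $B\times M$ matrix is within any fixed distance, in operator norm, of $B^{-1/2}(\gamma_1,\dots,\gamma_M)$. The extreme singular values of the latter matrix concentrate exponentially at $|1\pm\sqrt c|$. So $E(M-L)$ is exponentially small for the comparison system.

Propositions 5(a) and 6(c) now give $M-L_k=O_*(\sqrt\delta)$. The probability of an outlier in some band is at most $C_pK\delta^{p/2}$, which tends to zero for large $p$. ∎

## 6. Proof of Theorem 2

Let $\mathcal V$ be the real Euclidean space of $K$-tuples of Hermitian $B\times B$ matrices with zero diagonal. Its dimension is $d=KB(B-1)$. Put
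$$H_{mk}=u_{mk}u_{mk}^*-\operatorname{dg}(u_{mk}u_{mk}^*),\qquad H_m=(H_{mk})_k\in\mathcal V.$$
Then $T=\sum_{m\ne m'}\langle H_m,H_{m'}\rangle$ is a U-statistic of the type studied in [18].

By (3) and $K\le B$, we have $|EH_m|^2\le CK/N^2$. For $A$ with zero diagonal, (1) and Lemma 1(b) give

$$(Bu_{mk}^*Au_{mk})^\circ=(x_{mk}^*Ax_{mk})^\circ+O_*(B^{-1/2}\|A\|_F).\tag{12}$$

Thus $W_m=BH_m^\circ$ satisfies, for $A\in\mathcal V$,

$$\langle A,W_m\rangle=\sum_k(x_{mk}^*A_kx_{mk})^\circ+O_*(\sqrt{K/B}\,|A|)=O_*(|A|).\tag{13}$$

Let $\mathcal C_m$ be the covariance operator of $W_m$. Then $\|\mathcal C_m\|\le C$. By (13) and Lemma 1(c), $\mathcal C_m-I$ is the sum of an operator of norm $o(1)$ and the fourth-cumulant form. The squared Hilbert–Schmidt norm of that form is at most $C\sum|\operatorname{cum}|^2\le CN=o(d)$. Hence, uniformly in $m$ and $m'$,
$$\operatorname{Tr}\mathcal C_m\mathcal C_{m'}=(1+o(1))d.$$

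Substitute $H_m=EH_m+W_m/B$ in $T$. The constant term is $O(M^2K/N^2)$. The linear term has variance $O(M^3K/(B^2N^2))$. Since $M=o(N\sqrt K)$, both are negligible on the scale $M\sqrt K/B$. What remains is
$$2B^{-2}\sum_m\langle P_{m-1},W_m\rangle,\qquad P_m=\sum_{i\le m}W_i .$$

The sum is a martingale with variance $(1+o(1))M^2d/2$. By (13), $E|W_i|^4\le Cd^2$ and $E|P_m|^4\le CM^2d^2$. So the fourth moments of the increments sum to $O(M^3d^2)=o(M^4d^2)$.

The predictable variation is $\sum_m\langle P_{m-1},\mathcal C_mP_{m-1}\rangle$. Expanding each summand into its uncorrelated diagonal and off-diagonal terms gives
$$\operatorname{Var}\langle P_{m-1},\mathcal C_mP_{m-1}\rangle\le C(Md^2+M^2d)=o(M^2d^2).$$
The predictable variation is therefore $(1+o_P(1))M^2d/2$, and the martingale CLT applies. Since $4B^{-4}M^2d/2\sim2KM^2/B^2$, the theorem follows. ∎

## 7. Gaussian alternatives

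We identify complex spaces with real ones.

**Lemma 7.** Let $\gamma$ be a standard Gaussian vector, let $\|A_0\|,\|A_1\|\le C$, and put $x^t=((1-t)A_0+tA_1)\gamma$. Let $F$ be an even $C^2$ function with bounded derivatives. If $E\|\nabla^2F(x^t)\|^4\le h^4$ for $0\le t\le1$, then
$$\operatorname{Var}\big(F(x^1)-F(x^0)\big)\le Ch^2\|A_1-A_0\|_F^2 .$$

*Proof.* By the Gaussian Poincaré inequality, it suffices to bound the gradient in $\gamma$, which is
$$A_1^*\big(\nabla F(x^1)-\nabla F(x^0)\big)+(A_1-A_0)^*\nabla F(x^0).$$
Integrating the Hessian along $x^t$ and using Hölder's inequality bounds the $L^2$ norm of the first term by $Ch\|A_1-A_0\|_F$.

Since $F$ is even, $\nabla F(x^0)$ has mean zero. By the Poincaré inequality, its covariance matrix has norm at most $Ch^2$. This gives the same bound for the second term. ∎

We apply the lemma with $A_i=\Gamma_i^{1/2}$, where $\Gamma_0$ and $\Gamma_1$ are covariance matrices for the vector $x=(x_{mk})_{m,k}$. We use the two standard inequalities

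$$\|\Gamma_1^{1/2}-\Gamma_0^{1/2}\|_F^2\le\min\big(\|\Gamma_0^{-1}\|\,\|\Gamma_1-\Gamma_0\|_F^2,\ \|\Gamma_1-\Gamma_0\|_{S_1}\big).\tag{14}$$

The second is the Powers–Størmer inequality.

To make the statistics smooth, replace $u_{mk}$ by $\psi(x_{mk}/\sqrt B)$. Here $\psi(v)=v\,\phi(|v|^2)$, where $\phi$ is smooth and bounded and $\phi(r)=r^{-1/2}$ for $r\ge1/2$. The map $\psi$ is odd. It and its first two derivatives are bounded independently of the dimension.

In every model below, $P(|x_{mk}|^2<B/2)\le e^{-B/C}$, and the statistics are polynomially bounded in $N$. The replacement therefore changes them by $o(1)$ in $L^2$, and we may use whichever version is convenient.

### Proof of Theorem 3(a)

Let $\Gamma_1$ be the true covariance of $x$. Let $\Gamma_0$ be its covariance for independent series with the same marginal laws. Then $\|\Gamma_0^{-1}\|\le C$. Parseval's identity, applied to the off-diagonal Toeplitz blocks, gives

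$$\|\Gamma_1-\Gamma_0\|_F^2\le CN\int_0^1\|C(\nu)-I\|_F^2\,d\nu\le CM\sqrt K\,e_N.\tag{15}$$

Put $Z^0=Z(x^0)$. Theorem 2 gives $Z^0\Rightarrow N(0,1)$. It remains to estimate the variance and the mean of $Z(x^1)-Z^0$.

*Variance.* Let $U$ be the matrix with columns $u_m$ in one band. That band contributes
$$\|UU^*\|_F^2-\sum_m|u_m|^4-\sum_j\Big(\sum_m|u_m(j)|^2\Big)^2+\sum_{m,j}|u_m(j)|^4$$
to $T$. The Hessian of this polynomial has norm at most $C\|U\|^2$. Its gradient in column $m$ has norm at most $C\|U\|^2|u_m|$. By the chain rule, the smoothed statistic satisfies
$$\|\nabla_x^2T\|\le CB^{-2}\max_k\|X_k\|^2,\qquad X_k=(x_{1k},\dots,x_{Mk}).$$

Each $x^t$ is Gaussian with bounded covariance. The usual net argument gives $\max_k\|X_k\|=O_*(\sqrt{M+B})$. Lemma 7, (14) and (15) therefore yield
$$\operatorname{Var}\big(Z(x^1)-Z^0\big)\le C\frac{(M+B)^2}{MB^2\sqrt K}\,e_N=o(e_N).$$

*Mean.* We have
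$$ET(x^1)-ET(x^0)=\sum_k\sum_{m\ne m'}E\operatorname{Tr}(H_{mk}^\circ H_{m'k}^\circ),$$
with the expectation on the right taken under the alternative. Fix $k,m,m'$ and put $P=Ex_{mk}x_{m'k}^*$, so that $\operatorname{tr}P=(\bar C_k)_{mm'}$. We claim that

$$E\operatorname{Tr}(H_{mk}^\circ H_{m'k}^\circ)=|\operatorname{tr}P|^2+O(B^{-3/2}\|P\|_F^2).\tag{16}$$

Whiten $x_{mk}$ and $x_{m'k}$. Their real cross-correlation matrix $R$ satisfies $\|R\|\le1$ and $\|R\|_F\le C\|P\|_F$. By Mehler's formula, conditional expectation from functions of one vector to functions of the other preserves the order of Wiener chaos. On chaos of order $n$ it acts as a restriction $R_n$ of $R^{\otimes n}$. For $n\ge2$,
$$\|R_n\|\le\|R_n\|_{S_n}\le\|R\|_{S_n}^n\le C\|P\|_F^2 .$$

Consider the maps $\mathcal H:A\mapsto(u_{mk}^*Au_{mk})^\circ$ and $\mathcal Q:A\mapsto B^{-1}(x_{mk}^*Ax_{mk})^\circ$, from Hermitian matrices with zero diagonal to $L^2$. Primes denote the same maps for $m'$. Each has rank at most $B^2$ and takes values in even, centred functions.

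Let $\mathcal H_n$ be the component of $\mathcal H$ in the chaos of order $n$. Lemma 1(a), (12) and the second expansion in (1) give
$$\|\mathcal Q\|\le CB^{-1},\qquad\|\mathcal H_2-\mathcal Q\|+\|\mathcal H_4\|\le CB^{-3/2},\qquad\Big\|\sum_{n\ge6}\mathcal H_n\Big\|\le CB^{-2}.$$

The left side of (16) is $\sum_n\operatorname{Tr}(\mathcal H_n'^*R_n\mathcal H_n)$. Apply Hölder's inequality for Schatten norms, together with the rank bound:

- For $n=2$, with exponents $(2,2)$, replacing $\mathcal H_2,\mathcal H_2'$ by $\mathcal Q,\mathcal Q'$ costs at most $CB\cdot B^{-5/2}\|P\|_F^2$.
- For $n=4$, with exponents $(4/3,4)$, the term is at most $CB^{3/2}\cdot B^{-3}\|P\|_F^2$.
- For $n\ge6$, with exponents $(1,\infty)$, the terms total at most $CB^2\cdot B^{-4}\|P\|_F^2$.

By Wick's formula, the remaining term is
$$B^{-2}\sum_{j\ne j'}P_{jj}\bar P_{j'j'}=|\operatorname{tr}P|^2+O(B^{-2}\|P\|_F^2).$$
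This proves (16). Summing (16) and using (15) gives $E(Z(x^1)-Z^0)=\theta_N+O(e_N/\sqrt B)$. ∎

### Proof of Theorem 4

Let $\mathcal D(U)$ be the Hermitian dilation of $U$, and put $f_2(x)=f(x^2)$. Up to a constant, $\operatorname{Tr}f(UU^*)=\frac12\operatorname{Tr}f_2(\mathcal D(U))$. The divided-difference formula bounds the Hessian of this function by $C\|f_2''\|_\infty$. Its gradient in column $m$ is $2f'(UU^*)u_m$.

Consequently the smoothed statistic $F=L_k$ satisfies $|\nabla_xF|\le C$ and $\|\nabla_x^2F\|\le C/B$. For $F=K^{-1/2}\sum_kL_k$, the two bounds are $C$ and $C/(B\sqrt K)$.

Let $\Gamma_1$ be the true covariance of $x$. Let $\Gamma_0$ be its covariance when the $M$-dimensional Fourier coefficients are independent, with law $N_{\mathbb C}(0,S(\nu_k))$ in band $k$.

Replacing the block Toeplitz covariance of the sample by the block circulant one costs $CM\sum_h|h|\|R(h)\|\le CM$ in trace norm. Replacing $S(j/N)$ by $S(\nu_k)$ costs $CM/K$ for each frequency. So $\|\Gamma_1-\Gamma_0\|_{S_1}\le CMB$, and the bound for a single band is $C(M+MB/K)$.

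By Lemma 7 and (14), the standard deviation of $F$ is therefore $\varsigma_k+o(1)$ in the first case and $(K^{-1}\sum_k\varsigma_k^2)^{1/2}+o(1)$ in the second.

Chatterjee's second-order Poincaré inequality [19, Theorem 2.2] states that a $C^2$ function $F$ of a standard Gaussian vector is within total variation distance
$$\frac{2\sqrt5\,(E|\nabla F|^4)^{1/4}(E\|\nabla^2F\|^4)^{1/4}}{\operatorname{Var}F}$$
of the normal law with the same mean and variance. In both cases this is $O(1/B)$. ∎

## 8. Proof of Theorem 3(b)

Take any sequence of models in $\mathcal A_N$, and pass to a subsequence along which $\theta_N$ converges in $[\theta,\infty]$. Part (a) shows that the limiting power of $\{Z>z_a\}$ is at least $\Phi(\theta-z_a)$. The test has asymptotic level $a$ by Theorem 2.

It remains to prove the bound for arbitrary tests. Fix $\vartheta>\theta$. We construct a prior on $\mathcal A_N$ under which no test of level $a$ has average power above $\Phi(\vartheta-z_a)+o(1)$. We assume that $M$ is even; otherwise leave the last series independent of the others.

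**Step 1: the prior.** Put $\tau^2=\sqrt2\,\vartheta/(B\sqrt K)$. Independently for each $k$, choose a uniform perfect matching of $\{1,\dots,M\}$. Let $\Delta_k$ be the Hermitian matrix whose nonzero entries are $\tau e^{\pm i\varphi}$ on the matched pairs, with independent uniform phases $\varphi$. Set
$$S(\nu)=I+\sum_k1_{I_k}(\nu)\Delta_k,\qquad I_k=\bigcup_{j\in J_k}\Big[\frac{j-1/2}N,\frac{j+1/2}N\Big).$$

The components are unit white noises, and $\|S(\nu)\|\le1+\tau$. The Fejér kernel formula gives $\bar C_k=I+\sum_l\pi_{kl}\Delta_l$, where $\pi_{kl}\ge0$, $\sum_l\pi_{kl}\le1$ and $\pi_{kk}=1-O(\log B/B)$. Since $\|\Delta_l\|_F^2=M\tau^2$, we get $\theta_N\to\vartheta$ uniformly and $e_N\le\vartheta$. So the prior is supported on $\mathcal A_N$ for large $N$.

**Step 2: a more informative experiment.** Let $\mathcal T_k$ be the $N\times N$ Toeplitz matrix with symbol $1_{I_k}$. The sample has covariance $I+\sum_k\Delta_k\otimes\mathcal T_k$, and $\sum_k\mathcal T_k\le I$.

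All the $\mathcal T_k$ have the same eigenvalues $\lambda_i\in[0,1]$, and $\sum_i\lambda_i=B$. The $h$th Fourier coefficient of $1_{I_k}$ has modulus at most $1/|h|$. Parseval's identity therefore gives
$$\sum_i\lambda_i(1-\lambda_i)\le\sum_{h\ne0}\frac{\min(|h|,N)}{h^2}\le C\log N.$$

Choose $\varepsilon\to0$ so slowly that $K\log N=o(\varepsilon^2B)$. Put $\mathcal N_k=(1-\varepsilon)\mathcal T_k+\varepsilon I/K$, so that $\sum_k\mathcal N_k\le I$. The sample is a sum of independent Gaussian vectors with covariances
$$I\otimes\mathcal N_k+\Delta_k\otimes\mathcal T_k\quad(1\le k\le K),\qquad I\otimes\Big(I-\sum_k\mathcal N_k\Big).$$
Revealing all the summands can only increase the best power, and the last summand carries no information.

After whitening, the $k$th summand consists, given $\Delta_k$, of $N$ independent vectors
$$z_i\sim N_{\mathbb C}(0,I+w_i\Delta_k),\qquad w_i=\frac{\lambda_i}{(1-\varepsilon)\lambda_i+\varepsilon/K}\le2 .$$
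The eigenvalues $\lambda_i\le1-\varepsilon$ sum to at most $C\log N/\varepsilon$. They contribute $O(K\log N/\varepsilon^2)=o(B)$ to $\sum_iw_i^2$. There are $(1+o(1))B$ other eigenvalues, and for each of them $w_i=1+o(1)$. Hence
$$\sum_iw_i^2\sim B,\qquad\beta:=\tau^2\sum_iw_i^2\sim\vartheta\sqrt{2/K}.$$

In this experiment, the likelihood ratio of the prior mixture to white noise is $\prod_k\ell_k$. Under white noise the $\ell_k$ are i.i.d. with mean $1$. Write $E_0$ for expectation under white noise.

**Step 3: the second moment.** Let $\Delta$ and $\Delta'$ be independent draws from the prior for one band. Gaussian integration gives
$$E_0\ell_k^2=E\prod_i\det(I-w_i^2\Delta\Delta')^{-1}.$$

The union of the two matchings splits into alternating cycles. A cycle with $2n$ vertices contributes the factor
$$\prod_i\big|1-(w_i\tau)^{2n}e^{i\varphi}\big|^{-2},$$
where the phases $\varphi$ of different cycles are independent and uniform. Put $\beta_n=\sum_i(w_i\tau)^{2n}$. Expanding in powers of $e^{i\varphi}$ shows that this factor has mean at most $\sum_{r\ge0}\beta_n^{2r}=(1-\beta_n^2)^{-1}$.

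For $n\ge2$ we have $\beta_n\le4\tau^2\beta$. Since $M\tau^4\to0$, these cycles together contribute a factor at most $1+o(1/K)$.

The cycles with $n=1$ are the edges common to the two matchings. Their number $X$ satisfies
$$E\binom Xr=\frac1{r!}\prod_{i<r}\frac{M/2-i}{M-1-2i}\le\frac1{r!}\quad(r\le M/2),\qquad EX\to\frac12 .$$
Thus $E(1-\beta^2)^{-X}=1+(1+o(1))\beta^2/2$, and

$$E_0(\ell_k-1)^2\le(1+o(1))\vartheta^2/K.\tag{17}$$

**Step 4: one polynomial accounts for the second moment.** This step is in the spirit of small subgraph conditioning [20]. In band $k$, define the real polynomial
$$Q_k=\sum_{m<m'}\sum_{i\ne i'}w_iw_{i'}\,z_{im}\bar z_{im'}\bar z_{i'm}z_{i'm'},$$
and put $n_2=\sum_{i\ne i'}w_i^2w_{i'}^2\sim B^2$.

Under white noise the monomials are centred and orthonormal, so $E_0Q_k^2=\binom M2n_2$. Under each $\Delta_k$, the mean of $Q_k$ is $M\tau^2n_2/2$. For $\hat Q_k=Q_k/(E_0Q_k^2)^{1/2}$, this gives
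$$E_0(\ell_k-1)\hat Q_k\sim\vartheta/\sqrt K.$$
Combining this with (17),
$$E_0\big(\ell_k-1-\vartheta K^{-1/2}\hat Q_k\big)^2=o(1/K).$$

The variables $\hat Q_k$ are i.i.d. polynomials of degree four in Gaussian variables. Their fourth moments are therefore bounded, by hypercontractivity. It follows that, under white noise,
$$\sum_k(\ell_k-1)\Rightarrow N(0,\vartheta^2),\qquad\sum_k(\ell_k-1)^2\to\vartheta^2,\qquad\max_k|\ell_k-1|\to0,$$
where the last two limits hold in probability. Therefore
$$\log\prod_k\ell_k\Rightarrow N(-\vartheta^2/2,\vartheta^2).$$

By Le Cam's third lemma and the Neyman–Pearson lemma, every test of asymptotic level $a$ has average power at most $\Phi(\vartheta-z_a)+o(1)$ under the prior. Letting $\vartheta\downarrow\theta$ completes the proof. ∎
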